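\documentclass{article}
\usepackage{amsmath, amsfonts, amsthm, amssymb}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\newcommand{\Nbar}{\overline{N}}
\newcommand{\Bbar}{\overline{B}}
\newcommand{\Cbar}{\overline{C}}
\newcommand{\Dbar}{\overline{D}}
\newcommand{\mbar}{\overline{m}}
\newcommand{\nbar}{\overline{n}}
\newcommand{\fbar}{\overline{f}}

\title{The Assouad spectrum of random self-affine carpets\\ via the law of large numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of Fraser and Troscheit's formula for the almost sure Assouad spectrum of $1$-variable random Bedford--McMullen carpets. We show that the formula holds for every realisation in which each pattern has a limiting frequency, so the only probabilistic input is the strong law of large numbers. One product formula and one limit give the upper and lower bounds together, for all values of the parameter. No large deviation estimates, stopping times or regularity properties of the spectrum are needed.
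\end{abstract}

\section{The Assouad spectrum and related dimensions}

The Assouad spectrum, due to Fraser and Yu \cite{FY1}, measures the size of the thickest part of a set when the size of the observed window is a fixed power of the resolution. Let $F\subseteq\mathbb{R}^2$ be non-empty and compact. Write $N(E,r)$ for the least number of sets of diameter at most $r$ that cover $E$, and put
\[
N_F(R,r) \ = \ \sup_{x\in F} N\big(B(x,R)\cap F,\,r\big) \qquad (0<r<R<1).
\]
The \emph{Assouad spectrum} of $F$ at $\theta\in(0,1)$ is
\[
\dim_{\mathrm{A}}^\theta F \ = \ \inf\left\{\alpha \ : \ (\exists\, C>0)\,(\forall\, 0<R<1)\ \ N_F(R,R^{1/\theta})\leq C\left(\frac{R}{R^{1/\theta}}\right)^{\alpha}\right\}.
\]
Values of $R$ bounded away from $0$ affect only the constant $C$. Substituting $R=e^{-\theta t}$, we therefore have
\begin{equation}\label{eq:limsup}
\dim_{\mathrm{A}}^\theta F \ = \ \limsup_{t\to\infty}\frac{\log N_F(e^{-\theta t},e^{-t})}{(1-\theta)\,t}.
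\end{equation}

Requiring $N_F(R,r)\leq C(R/r)^\alpha$ for all $r<R$ defines the \emph{Assouad dimension} $\dim_{\mathrm{A}}F$. Requiring it for all $r\leq R^{1/\theta}$, and then letting $\theta\to1$, defines the \emph{quasi-Assouad dimension} $\dim_{\mathrm{qA}}F$ of L\"u and Xi \cite{LX}. The book \cite{Book} gives a full account of these notions.

\section{Deterministic and random carpets}

Bedford \cite{Bedford} and McMullen \cite{McMullen} found the Hausdorff and box dimensions of the carpets now named after them. The Assouad dimension of these sets is due to Mackay \cite{Mackay}, and their Assouad spectrum to Fraser and Yu \cite{FY2}. In the $1$-variable random model, one pattern is drawn at each level of the construction and used throughout that level. Its almost sure box dimension is due to Gui and Li \cite{GL} and Troscheit \cite{T1}, and its almost sure Assouad dimension to Fraser, Miao and Troscheit \cite{FMT}.

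The almost sure Assouad spectrum was determined by Fraser and Troscheit \cite{FT}. They derive covering estimates in two cases and control them with a Chernoff bound for stopped sums. The first Borel--Cantelli lemma then gives upper bounds, and the second gives a lower bound. Continuity and a stabilisation property of the spectrum complete the argument. Troscheit \cite{T2} later built on this work, using Cram\'er's theorem, to treat pairs of scales that are closer together. We know of no earlier proof of the formula other than the one in \cite{FT}.

Our proof rests on the observation that the covering numbers are products over blocks of levels whose endpoints grow linearly in the parameter $t$ of \eqref{eq:limsup}. The logarithm of such a product is a difference of two partial sums. The law of large numbers gives each partial sum up to an error $o(t)$, and \eqref{eq:limsup} does not see such errors.

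The tools have precedents. Approximate squares go back to \cite{Bedford,McMullen}, and we use them in symbolic form, as in \cite{FY2}. Lemma~\ref{lma:count} merges the two cases of the covering estimates in \cite{FY2,FT} into one identity. Gu, Hou and Miao \cite{GHM1} make a similar symbolic count to find the Assouad and lower dimensions of carpets with varying patterns. In their work on multifractal spectra \cite{GHM2}, they also replace randomness by prescribed frequencies and evaluate block sums by subtraction. The contribution here is to show that these elementary tools suffice for the whole theorem of \cite{FT}. No result from these papers is used in its proof.

We now describe the model, in notation close to that of \cite{FT}. Let $\Lambda$ be a finite set. For each $i\in\Lambda$ we are given integers $n_i>m_i\geq2$ and a non-empty \emph{pattern}
\[
\mathcal{I}_i\subseteq\{0,\dots,m_i-1\}\times\{0,\dots,n_i-1\}.
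\]
\emph{Column} $a$ of the pattern consists of its elements with first coordinate $a$. We write $N_i$ for the size of the pattern, $B_i$ for the number of its non-empty columns, and $C_i$ for the size of a largest column. Thus $N_i\leq B_iC_i$. For $(a,b)\in\mathcal{I}_i$ let $S^i_{(a,b)}(x,y)=\big((x+a)/m_i,\,(y+b)/n_i\big)$. A sequence $\omega\in\Omega=\Lambda^{\mathbb{N}}$ determines the carpet
\[
F_\omega \ = \ \bigcap_{k\geq1}\ \bigcup_{\sigma_1\in\mathcal{I}_{\omega_1},\dots,\sigma_k\in\mathcal{I}_{\omega_k}} S^{\omega_1}_{\sigma_1}\circ\dots\circ S^{\omega_k}_{\sigma_k}\big([0,1]^2\big).
\]
Fix a probability vector $p=(p_i)_{i\in\Lambda}$, and let $\mathbb{P}$ be the measure on $\Omega$ under which the $\omega_l$ are independent with law $p$.

\section{Results}

We say that $\omega\in\Omega$ \emph{has frequencies} $p$ if
\[
\lim_{k\to\infty}\frac{\#\{1\leq l\leq k:\omega_l=i\}}{k} \ = \ p_i\qquad\text{for every } i\in\Lambda.
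\]
For positive numbers $(f_i)_{i\in\Lambda}$, define their weighted geometric mean $\fbar$ by $\log\fbar=\sum_i p_i\log f_i$. In particular, this defines $\mbar,\nbar,\Nbar,\Bbar$ and $\Cbar$.

\begin{thm}\label{thm:main}
If $\omega\in\Omega$ has frequencies $p$, then
\[
\dim_{\mathrm{A}}^\theta F_\omega \ = \
\begin{cases}
\dfrac{1}{1-\theta}\left(\dfrac{\log\big(\Bbar\,\Cbar^{\theta}\,\Nbar^{-\theta}\big)}{\log\mbar}+\dfrac{\log\big(\Nbar\,\Bbar^{-1}\,\Cbar^{-\theta}\big)}{\log\nbar}\right) & \text{if } 0<\theta\leq\dfrac{\log\mbar}{\log\nbar},\\[4ex]
\dfrac{\log\Bbar}{\log\mbar}+\dfrac{\log\Cbar}{\log\nbar} & \text{if } \dfrac{\log\mbar}{\log\nbar}<\theta<1.
\end{cases}
\]
In particular, for $\mathbb{P}$ almost all $\omega$, this formula holds for all $\theta\in(0,1)$ simultaneously.
\end{thm}

The last assertion is \cite[Theorem 3.1]{FT}. Independence is not essential. If $\mu$ is any ergodic shift-invariant probability measure on $\Omega$, then by Birkhoff's theorem $\mu$ almost every $\omega$ has frequencies $p_i=\mu\{\omega_1=i\}$, so the same formula holds $\mu$ almost surely. As in \cite{FT}, the quasi-Assouad dimension can be read off from the spectrum.

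\begin{cor}
If $\omega$ has frequencies $p$, and hence for $\mathbb{P}$ almost all $\omega$,
\[
\dim_{\mathrm{qA}}F_\omega \ = \ \frac{\log\Bbar}{\log\mbar}+\frac{\log\Cbar}{\log\nbar}.
\]
\end{cor}

\begin{proof}
By \cite[Corollary 2.2]{FHHTY}, every non-empty compact $F\subseteq\mathbb{R}^2$ satisfies $\dim_{\mathrm{qA}}F=\lim_{\theta\to1}\dim_{\mathrm{A}}^\theta F$. Now apply Theorem~\ref{thm:main}, noting that $\mbar<\nbar$.
\end{proof}

\subsection{A periodic example}

The Assouad dimension, unlike the spectrum, is not determined by frequencies. Take $p=(1/2,1/2)$ and the two patterns of \cite[Section 3.1]{FT}, for which $(m_i,n_i,N_i,B_i,C_i)$ equals $(19,21,20,10,8)$ and $(2,15,5,2,4)$. The sequence $(1,2,1,2,\dots)$ has frequencies $p$. Its carpet is an ordinary Bedford--McMullen carpet on a $38\times315$ grid, with $N=100$, $B=20$ and $C=32$. By Theorem~\ref{thm:main}, almost every $F_\omega$ has the same spectrum as this carpet. However, the periodic carpet has Assouad dimension $\log20/\log38+\log32/\log315\approx1.426$ by \cite{Mackay}, while the almost sure value is $1+\log8/\log21\approx1.683$ by \cite{FMT}.

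\section{Proofs}

Fix $\omega\in\Omega$. We first reduce covering numbers to an exact count of digits, which is valid for every $\omega$. Frequencies enter only in Section~\ref{sect:main}.

\subsection{Approximate squares}

Let $\Sigma=\prod_{l\geq1}\mathcal{I}_{\omega_l}$. For $\sigma=((a_l,b_l))_{l\geq1}\in\Sigma$, the rectangles $S^{\omega_1}_{\sigma_1}\circ\dots\circ S^{\omega_k}_{\sigma_k}([0,1]^2)$ decrease to the point
\[
\Pi(\sigma) \ = \ \left(\sum_{l\geq1}\frac{a_l}{m_{\omega_1}\cdots m_{\omega_l}},\ \sum_{l\geq1}\frac{b_l}{n_{\omega_1}\cdots n_{\omega_l}}\right),
\]
and $F_\omega=\Pi(\Sigma)$ by compactness of $\Sigma$.

For $0<\rho<1$, let $k_1(\rho)$ be the least $k$ with $m_{\omega_1}\cdots m_{\omega_k}\geq2/\rho$, and let $k_2(\rho)$ be the least $k$ with $n_{\omega_1}\cdots n_{\omega_k}\geq2/\rho$. Since $n_i>m_i$, we have $k_2(\rho)\leq k_1(\rho)$. With $K=\max_i n_i$, minimality gives
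\begin{equation}\label{eq:sides}
\prod_{l\leq k_1(\rho)}m_{\omega_l}^{-1},\quad \prod_{l\leq k_2(\rho)}n_{\omega_l}^{-1}\quad\in\quad\left(\frac{\rho}{2K},\,\frac{\rho}{2}\right].
\end{equation}
Divide $[0,1]^2$ into a grid of closed rectangles having these two products as width and height, and call them \emph{$\rho$-cells}. By \eqref{eq:sides}, each $\rho$-cell has diameter less than $\rho$, and a set of diameter at most $2\rho$ meets at most $L=(4K+2)^2$ of them.

An \emph{approximate $\rho$-square}, or \emph{$\rho$-square} for short, is a non-empty subset of $\Sigma$ obtained by prescribing the digits
\[
a_l \ \text{ for } l\leq k_1(\rho)\qquad\text{and}\qquad b_l \ \text{ for } l\leq k_2(\rho).
\]
The prescribed digits of a $\rho$-square $Q$ are the expansion of the lower left corner of a $\rho$-cell, which we call the cell of $Q$. This cell contains $\Pi(Q)$, and distinct $\rho$-squares have distinct cells. The $\rho$-squares partition $\Sigma$, and the partition refines as $\rho$ decreases.

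\subsection{Covering estimates}

For $0<r<R<1$, let $M(R,r)$ be the largest number of $r$-squares contained in one $R$-square.

\begin{lma}\label{lma:cover}
We have $L^{-1}M(R,r)\leq N_{F_\omega}(R,r)\leq L\,M(R,r)$.
\end{lma}

\begin{proof}
A ball $B(x,R)$ meets at most $L$ of the $R$-cells, so its preimage under $\Pi$ is covered by at most $L$ of the $R$-squares. These contain at most $L\,M(R,r)$ of the $r$-squares, whose cells cover $B(x,R)\cap F_\omega$ and have diameter less than $r$. This proves the upper bound.

For the lower bound, take an $R$-square containing $M(R,r)$ of the $r$-squares, and choose one sequence from each of them. The images of these sequences under $\Pi$ lie in one $R$-cell, and hence in $B(x,R)\cap F_\omega$, where $x$ is any one of the images. A set of diameter at most $r$ meets at most $L$ of the $r$-cells, so it contains the images of at most $L$ of the chosen sequences.
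\end{proof}

In passing from scale $R$ to scale $r$, the digit $a_l$ becomes prescribed for $l\in H$ and the digit $b_l$ becomes prescribed for $l\in V$, where $H$ and $V$ are the integer intervals
\[
H=\big(k_1(R),\,k_1(r)\big],\qquad V=\big(k_2(R),\,k_2(r)\big].
\]
Since $k_2\leq k_1$, we have $H\cap V=\big(k_1(R),\,k_2(r)\big]$, with the convention that $(u,v]$ is empty if $v\leq u$. Put $D_i=B_iC_i/N_i\geq1$.

\begin{lma}\label{lma:count}
We have
\[
M(R,r) \ = \ \prod_{l\in H}B_{\omega_l}\ \prod_{l\in V}C_{\omega_l}\ \prod_{l\in H\cap V}D_{\omega_l}^{-1}.
\]
\end{lma}

\begin{proof}
An $R$-square $Q$ is a Cartesian product over the levels $l$. The number of $r$-squares in $Q$ is therefore the product, over $l$, of the number of possible values of the newly prescribed digits at level $l$. Levels outside $H\cup V$ contribute $1$, and the others contribute as follows.
\begin{itemize}
\item If $l\in H\setminus V$, then $l>k_1(R)\geq k_2(R)$, and so $l>k_2(r)$. Thus $b_l$ remains free, and $a_l$ can be any non-empty column. The factor is $B_{\omega_l}$.
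\item If $l\in V\setminus H$, then $l\leq k_2(r)\leq k_1(r)$, and so $l\leq k_1(R)$. Thus $Q$ already prescribes $a_l$. The factor is the size of column $a_l$, which is at most $C_{\omega_l}$.
\item If $l\in H\cap V$, then both digits are new. The factor is $N_{\omega_l}=B_{\omega_l}C_{\omega_l}D_{\omega_l}^{-1}$.
\end{itemize}
So the stated product is an upper bound. It is attained when $Q$ contains a sequence that uses a largest column at every level.
\end{proof}

\subsection{Proof of the main theorem}\label{sect:main}

Suppose that $\omega$ has frequencies $p$, and write $x^+=\max\{x,0\}$. Given numbers $f_i\geq1$, the partial sums $T_f(k)=\sum_{l\leq k}\log f_{\omega_l}$ are non-decreasing and satisfy
\begin{equation}\label{eq:average}
T_f(k)/k\to\log\fbar\qquad\text{as } k\to\infty.
\end{equation}
Hence, if $u=u(t)$ and $v=v(t)$ are positive integers with $u/t\to\alpha$ and $v/t\to\beta$ as $t\to\infty$, where $\alpha,\beta\in(0,\infty)$, then
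\begin{equation}\label{eq:block}
\frac1t\log\prod_{l\in(u,v]}f_{\omega_l} \ = \ \left(\frac vt\cdot\frac{T_f(v)}{v}-\frac ut\cdot\frac{T_f(u)}{u}\right)^{+} \ \longrightarrow \ (\beta-\alpha)^+\log\fbar.
\end{equation}

Fix any $\theta\in(0,1)$, and let $R=e^{-\theta t}$ and $r=e^{-t}$. By \eqref{eq:sides}, both $T_m(k_1(\rho))$ and $T_n(k_2(\rho))$ equal $\log(1/\rho)+O(1)$. So $k_1(\rho),k_2(\rho)\to\infty$ as $\rho\to0$, and \eqref{eq:average} gives
\[
\frac{k_1(R)}{t}\to\frac{\theta}{\log\mbar},\qquad
\frac{k_1(r)}{t}\to\frac{1}{\log\mbar},\qquad
\frac{k_2(R)}{t}\to\frac{\theta}{\log\nbar},\qquad
\frac{k_2(r)}{t}\to\frac{1}{\log\nbar}.
\]
Thus \eqref{eq:block} applies to each of the three products in Lemma~\ref{lma:count}, and
\begin{equation}\label{eq:limit}
\lim_{t\to\infty}\frac{\log M(R,r)}{t} \ = \ (1-\theta)\left(\frac{\log\Bbar}{\log\mbar}+\frac{\log\Cbar}{\log\nbar}\right)-\left(\frac{1}{\log\nbar}-\frac{\theta}{\log\mbar}\right)^{+}\log\Dbar.
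\end{equation}
By Lemma~\ref{lma:cover} and \eqref{eq:limsup}, this limit equals $(1-\theta)\dim_{\mathrm{A}}^\theta F_\omega$.

If $\theta>\log\mbar/\log\nbar$, the last term of \eqref{eq:limit} vanishes, which gives the second line of the theorem. Otherwise the right-hand side of \eqref{eq:limit} is
\[
\frac{(1-\theta)\log\Bbar+\theta\log\Dbar}{\log\mbar}+\frac{(1-\theta)\log\Cbar-\log\Dbar}{\log\nbar},
\]
and substituting $\Dbar=\Bbar\,\Cbar/\Nbar$ gives the first line.

Finally, apply the strong law of large numbers to the indicators of the events $\{\omega_l=i\}$, for each of the finitely many $i\in\Lambda$. It shows that $\mathbb{P}$ almost every $\omega$ has frequencies $p$. This event does not depend on $\theta$, so the proof is complete. \qed

\end{document}
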